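\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cc}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\MBH}{\mathcal M^H_B}
\newcommand{\Noeth}{\mathsf{Hopf}_{K,noeth}}
\newcommand{\Tame}{\mathsf{T}_K}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Img}{\mathsf{Im}}
\newcommand{\Coker}{\mathsf{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

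\title[An extension of the theorems of Newman and Takeuchi]{A non-cocommutative extension of the theorems of Newman and Takeuchi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of noetherian Hopf algebras over a field carries a noetherian form in the sense of Goswami and Janelidze, whose subobjects are the left ideals that are coideals. The isomorphism theorems and the homological lemmas therefore hold for these Hopf algebras, with no assumption of commutativity, cocommutativity or flatness. The category may be enlarged to contain all commutative, cocommutative and pointed Hopf algebras. The proof rests on a common extension of the correspondences of Newman and Takeuchi: in a weakly finite Hopf algebra, a left ideal coideal is generated by the augmentation ideal of a Hopf subalgebra if and only if it is stable under the adjoint coaction. In particular, two noetherian Hopf subalgebras of such a Hopf algebra are linearly disjoint over their intersection. We also show that this homological algebra cannot be obtained by an exact embedding in a semi-abelian category.
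\end{abstract}
\maketitle

\section{Introduction}

The exactness properties of Hopf algebras over a field $K$ go back to two correspondences. Takeuchi \cite{Ta72} matched the Hopf subalgebras of a commutative Hopf algebra with its normal Hopf ideals, and deduced that the commutative and cocommutative Hopf algebras form an abelian category. Newman \cite{New} matched the Hopf subalgebras of a cocommutative Hopf algebra with its left ideals that are coideals. From Newman's theorem, Gran, Sterck and Vercruysse \cite{GSV} deduced that the category of cocommutative Hopf algebras is semi-abelian. Their work has been continued for affine group schemes \cite{For}, for cocommutative Hopf monoids under (co)flatness conditions \cite{SZ} and, as regards protomodularity, for quasitriangular Hopf algebras under a fixed base \cite{ABCS}.

Each of these results keeps some form of commutativity or cocommutativity. Without it even the Split Short Five Lemma fails: the projection of Sweedler's four-dimensional Hopf algebra onto its group algebra splits and has trivial categorical kernel. Isomorphism theorems for quantum groups have been obtained by Natale \cite{Nat} and by Chirvasitu, Hoche and Kasprzak \cite{CHK}. They concern the finite-dimensional and cosemisimple cases, or else assume faithful flatness or coflatness, as do the general correspondences in \cite{Ta79,Sch}. These assumptions are real restrictions. Coflatness fails for the restriction of functions from $SL_2$ to a Borel subgroup, and flatness can fail over a finite-dimensional Hopf subalgebra \cite{Sk25b}.

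Our first result (Theorem \ref{correspondence}) contains both classical correspondences. Let $H$ be a Hopf algebra with bijective antipode that is weakly finite or has cocommutative coradical. Then a left ideal coideal of $H$ has the form $HB^+$, for a Hopf subalgebra $B$, exactly when it is stable under the adjoint coaction $h\mapsto h_1S(h_3)\ot h_2$. Faithful flatness and coflatness become conclusions. Noetherian algebras are weakly finite, and for a noetherian $H$ we obtain a bijection between the stable left ideal coideals and the noetherian Hopf subalgebras. One consequence is that multiplication $A\ot_{A\cap B}B\to H$ is injective for any two such subalgebras, neither of which need be normal.

We use this to prove our main theorem (Theorem \ref{main}): the category $\Noeth$ of all noetherian Hopf algebras, with left ideal coideals as subobjects, satisfies the axioms of Goswami and Janelidze \cite{GJ}. These self-dual axioms define a \emph{noetherian form}. They hold in every semi-abelian category and in its dual, and they imply the isomorphism theorems and the diagram lemmas of homological algebra \cite{GJ,DGJ}. The theorem covers all finite-dimensional Hopf algebras, the quantum groups $U_q(\mathfrak g)$ and $\mathcal O_q(G)$, and all morphisms between them. It remains true when one adds the Hopf algebras that satisfy a polynomial identity or have cocommutative coradical. In the last section we recover the classical cases, and show that no conservative exact functor takes these categories into a semi-abelian one.

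Along the way we need an auxiliary flatness statement, Proposition \ref{flat}, which we prove in full. Skryabin established it for noetherian Hopf subalgebras of residually finite-dimensional noetherian Hopf algebras \cite{Sk21}, and for commutative Hopf subalgebras of weakly finite ones \cite{Sk25b}. Our tools are his freeness argument for comodule algebras \cite{Sk07} and the rank formula for spaces of matrices \cite{FR,IQS}.

\section{Closed Hopf subalgebras}\label{closed}

Throughout, $K$ is an arbitrary field and \emph{all Hopf algebras have bijective antipode} $S$. Accordingly, Hopf subalgebras and Hopf ideals are required to be mapped onto themselves by $S$. Noetherian means left and right noetherian; the antipode of a noetherian Hopf algebra is automatically bijective \cite{Sci}. Comodules are right comodules unless stated otherwise. We write $\Delta(h)=h_1\ot h_2$, $\rho(v)=v_0\ot v_1$ and $B^+=B\cap\ker\epsilon$.

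For a Hopf algebra $H$, let $\Sub(H)$ be the set of left ideals of $H$ that are two-sided coideals. It is closed under sums, hence is a complete lattice, with bottom $0$ and top $H^+$. For $I\in\Sub(H)$, the projection $\pi\colon H\to H/I$, $h\mapsto\overline h$, is a morphism of left $H$-module coalgebras, and
$$\Psi(I)=\{h\in H\mid \overline{h_1}\ot h_2=\overline 1\ot h\}$$
is a right coideal subalgebra with $H\Psi(I)^+\subseteq I$. It contains every subcoalgebra on which $\pi$ agrees with $h\mapsto\epsilon(h)\overline1$.

\begin{definition}
An element $I\in\Sub(H)$ is \emph{stable} if $\lambda(I)\subseteq H\ot I$, where $\lambda(h)=h_1S(h_3)\ot h_2$. A Hopf subalgebra $B\subseteq H$ is \emph{closed} if $B=\Psi(HB^+)$.
\end{definition}

\begin{lemma}\label{stable}
If $B$ is a Hopf subalgebra of $H$, then $HB^+$ is stable. If $I\in\Sub(H)$ is stable, then $\Psi(I)$ is a closed Hopf subalgebra.
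\end{lemma}

\begin{proof}
We have $\lambda(B^+)\subseteq B\ot B^+$ and $\lambda(hb)=h_1b_1S(b_3)S(h_3)\ot h_2b_2$. This gives the first assertion (compare \cite[Lemma 1.21]{CHK}).

Let $I$ be stable, and put $B=\Psi(I)$ and $B'=\{h\mid h_1\ot\overline{h_2}=h\ot\overline1\}$. Then $B'$ is a left coideal subalgebra, and $B=S(B')$ by \cite[Lemma 1.6]{Sk25a}. By stability, $\lambda$ induces a map $\overline\lambda\colon H/I\to H\ot H/I$. For $h\in B'$, applying $\Delta\ot\overline\lambda$ to the defining equation gives
$$h_1\ot h_2\ot h_3S(h_5)\ot\overline{h_4}=h_1\ot h_2\ot1\ot\overline1.$$
Apply $S$ to the second factor and multiply it with the third:
$$h_1\ot S(h_3)\ot\overline{h_2}=h_1\ot S(h_2)\ot\overline1.$$
Since $S$ is injective, $\Delta(h)\in B'\ot H$. So $B'$ and $B=S(B')$ are subcoalgebras. On both of them $\pi$ agrees with $h\mapsto\epsilon(h)\overline1$, so each is contained in the other. Hence $B=S(B)$ is a Hopf subalgebra. It is closed because $B\subseteq\Psi(HB^+)\subseteq\Psi(I)=B$.
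\end{proof}

In particular, every Hopf subalgebra $A$ lies in a closed one, its \emph{closure} $\widehat A=\Psi(HA^+)$, and $H\widehat A^+=HA^+$. We shall use the following two known results. In the first, $\MBH$ is the abelian category of Hopf modules: these are the right $B$-modules and $H$-comodules $M$ with $\rho(mb)=m_0b_1\ot m_1b_2$.

\begin{theorem}[{\cite[Theorems 1 and 2]{Ta79}; see \cite[Theorem 1.7]{Sk25a}}]\label{takeuchi}
Let $H$ be left and right faithfully flat over a Hopf subalgebra $B$, and put $Q=H/HB^+$. Then:
\begin{enumerate}[(i)]
\item $B$ is closed, and $H$ is faithfully coflat, that is, an injective cogenerator, as a left and as a right $Q$-comodule;
\item $M\mapsto M/MB^+$ is an equivalence from $\MBH$ to the category of $Q$-comodules;
\item $H\ot_B-$ is an equivalence from left $B$-modules to left $H$-modules with a compatible left $Q$-coaction, and its inverse takes coinvariants.
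\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{Ta72}, \cite{Mas}}]\label{masuoka}
If $H$ has cocommutative coradical, then $H$ is left and right faithfully flat over each Hopf subalgebra, and $I=H\Psi(I)^+$ for each $I\in\Sub(H)$.
\end{theorem}

It will be convenient to compute with matrices. For finite-dimensional spaces $V$ and $W$, we identify $\Hom(V,W)\ot H$ with the space of right $H$-linear maps $V\ot H\to W\ot H$. If $V$ is a comodule, let $u_V\in\End(V)\ot H$ be given by $u_V(v\ot1)=\rho(v)$. Then $(id\ot\Delta)u_V=(u_V)_{12}(u_V)_{13}$, and $u_V$ is invertible with $u_V^{-1}(v\ot1)=v_0\ot S(v_1)$. Thus $u_V^{-1}$ makes $V$ an $H^{cop}$-comodule, with the same subcomodules as before. For a linear map $f\colon V\to W$ between finite-dimensional comodules, put
$$X(f)=u_W^{-1}(f\ot1)u_V\in\Hom(V,W)\ot H.$$
Then $X(fg)=X(f)X(g)$, $(id\ot\epsilon)X(f)=f$, and
\begin{equation}\label{coaction}
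(id\ot\Delta)X(f)=(u_W^{-1})_{13}\,X(f)_{12}\,(u_V)_{13}.
\end{equation}
So $X$ is an $H^{cop}$-coaction on $\Hom(V,W)$. For a Hopf subalgebra $B$, put
$$E_B(V,W)=\{f\in\Hom(V,W)\mid X(f)\in\Hom(V,W)\ot B\}.$$
We regard $V\ot B$ as a Hopf module, with coaction $v\ot b\mapsto v_0\ot b_1\ot v_1b_2$.

\begin{lemma}\label{matrices}
Let $E=E_B(V,W)$.
\begin{enumerate}[(i)]
\item $X(E)\subseteq E\ot B$.
\item The morphisms $V\ot B\to W\ot B$ in $\MBH$ are the $X(f)$ with $f\in E$.
\item If $B=\Psi(I)$, then $E$ is the space of $H/I$-colinear maps $V\to W$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $f\in E$ write $X(f)=\sum f_i\ot b_i$ with linearly independent $b_i\in B$. The left side of \eqref{coaction} lies in $\Hom(V,W)\ot B\ot B$, and the right side is $\sum X(f_i)_{13}(b_i)_2$. Hence $f_i\in E$.

$(ii)$ A $B$-linear map is an element $Y\in\Hom(V,W)\ot B$. It is colinear when $(u_W)_{13}\,(id\ot\Delta)(Y)=Y_{12}(u_V)_{13}$. By \eqref{coaction}, each $X(f)$ satisfies this equation. Conversely, applying $\epsilon$ to the second factor gives $Y=X(f)$ with $f=(id\ot\epsilon)Y$.

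$(iii)$ By \eqref{coaction}, $X(f)$ has entries in $\Psi(I)$ if and only if $(id\ot\pi)X(f)=f\ot\overline1$. As $\pi$ is left $H$-linear, multiplication by $u_W$ turns this into
$$(id\ot\pi)\big((f\ot1)u_V\big)=(id\ot\pi)\big(u_W(f\ot1)\big),$$
which says that $f$ is $H/I$-colinear.
\end{proof}

An algebra is \emph{weakly finite} if every square matrix over it with a one-sided inverse is invertible. This property passes to subalgebras, opposite algebras and matrix algebras, hence to tensor products with finite-dimensional algebras. An algebra $B$ satisfies the \emph{strong rank condition} if there is no injective map of right modules $B^{n+1}\to B^n$.

Noetherian algebras have both properties. So do the algebras that satisfy a polynomial identity (PI). For the strong rank condition, note that the entries of an $n\times(n+1)$ matrix over a PI algebra generate a subalgebra of polynomial growth \cite[Chapter 10]{KL}. If $F_t$ is the span of the words of length at most $t$ in these entries, then $(n+1)\dim F_t>n\dim F_{t+1}$ for some $t$, and the matrix has a kernel.

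The proof of the next lemma is Skryabin's argument from \cite[Section 3]{Sk07}, adapted to the case that we need.

\begin{lemma}\label{free}
Let $L$ be a weakly finite Hopf algebra and $V$ a simple $L$-comodule. Let $R\subseteq\End(V)$ be a subalgebra such that $u_V(R\ot1)u_V^{-1}\subseteq R\ot L$. Then $V^l$ is a free $R$-module for some $l\geq1$, and $R$ is self-injective.
\end{lemma}

\begin{proof}
The formula $\delta(r)=u_V(r\ot1)u_V^{-1}$ defines an algebra map $R\to R\ot L$ with $\rho(rv)=\delta(r)\rho(v)$. Choose a maximal ideal $P$ of $R$ for which the ratio $\dim(V/PV)/\dim(R/P)$ is largest. Write this ratio as $m/l$ with $m,l\geq1$, and put $M=V^l$. By comparing multiplicities of simple modules modulo the radical of $R$, we find generators $e_1,\dots,e_m$ of $M$ whose classes form a basis of $M/PM$ over $R/P$.

Let $J$ be the ideal generated by the coefficients of all relations $\sum r_ie_i=0$. Then $J\subseteq P$, and the $e_i$ give a basis of $M/JM$ over $R/J$. The identity $x\ot1=(1\ot S^{-1}(x_1))\rho(x_0)$ shows that the $\rho(e_i)$ generate $M\ot L$ over $R\ot L$. Their classes therefore generate $(M/JM)\ot L$, which is free of rank $m$ over the weakly finite algebra $(R/J)\ot L$. So these classes form a basis. A relation $\sum r_ie_i=0$ gives $\sum\delta(r_i)\rho(e_i)=0$, and hence $\delta(r_i)\in J\ot L$. It follows that $\delta(J)\subseteq J\ot L$, so that $JV$ is a subcomodule of $V$. As $JV\subseteq PV\neq V$, we get $JV=0$. Thus $J=0$ and $M$ is free.

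The dual $V^*$ is a simple comodule under $\rho(\xi)=(\xi\ot1)u_V^{-1}$. It is a faithful right $R$-module, and $\rho(\xi r)=\rho(\xi)\delta(r)$. The same argument, for $R^{op}$ and $L^{op}$, shows that a power of $V^*$ is a free right $R$-module. Hence $V$ is an injective left $R$-module, and so is $R$, being a direct summand of $V^l$.
\end{proof}

We also need the rank formula for spaces of matrices. Let $\cE$ be a linear space of $n\times n$ matrices over $K$. For a subspace $Z\subseteq K^n$, write $\cE Z$ for the span of the images of $Z$ under the elements of $\cE$. Write $M_d(\cE)$ for the space of $d\times d$ block matrices with blocks in $\cE$.

\begin{theorem}[\cite{FR,IQS}]\label{rank}
Let $c$ be the maximum of $\dim Z-\dim\cE Z$ over all subspaces $Z\subseteq K^n$. For some $d\geq1$, the space $M_d(\cE)$ contains a matrix whose kernel has dimension $dc$.
\end{theorem}

This is often stated for sufficiently large fields, and the case of a finite $K$ follows. Indeed, $c$ is unchanged by a finite extension $K'/K$, because the largest subspace attaining the maximum is Galois-invariant; and $K'$ embeds in a matrix algebra over $K$.

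\begin{lemma}\label{blowup}
Let $H$ be weakly finite, $B$ a Hopf subalgebra, and $U,V$ simple $H$-comodules with $E_B(U,V)\neq0$. Then $E_B(U^a,V^b)$ contains a bijection for some $a,b\geq1$.
\end{lemma}

\begin{proof}
Put $E=E_B(U,V)$, so that $E_B(U^a,V^b)$ consists of the $b\times a$ matrices over $E$. Apply Theorem \ref{rank} to $\cE=E_B(U^{a_0},V^{b_0})$, where $a_0=\dim V$ and $b_0=\dim U$. With $a=da_0$ and $b=db_0$, we obtain $f\in E_B(U^a,V^b)$ such that $\dim\ker f=dc$. We must show that $c=0$, so suppose that $c>0$.

Let $Z$ attain the maximum $c$. Let $U_0\subseteq U$ be spanned by the components of its elements, and put $V_0=EU_0$. Then $Z\subseteq U_0^{a_0}$ and $\cE Z=V_0^{b_0}=\cE U_0^{a_0}$, so $Z=U_0^{a_0}$ by maximality. Hence
\begin{equation}\label{defect}
\dim U_0^a-\dim V_0^b=dc.
\end{equation}
Choose decompositions $U^a=U_0^a\oplus U'$ and $V^b=V_0^b\oplus V'$. By \eqref{defect}, the rank of $f$ is $r=\dim V_0^b+\dim U'$. By Lemma \ref{matrices}(i), $X(f)$ maps $U_0^a\ot H$ into $V_0^b\ot H$. It therefore factors as
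$$X(f)=\begin{pmatrix}X_1&X_2\\0&X_3\end{pmatrix}=Y_1Y_2,\qquad
Y_1=\begin{pmatrix}1&X_2\\0&X_3\end{pmatrix},\quad Y_2=\begin{pmatrix}X_1&0\\0&1\end{pmatrix},$$
through $(V_0^b\oplus U')\ot H\cong H^r$.

Now $X(f)$ is obtained from a scalar matrix of rank $r$ by multiplying with invertible matrices. So there are matrices $P_1,P_2$ over $H$ with $(P_1Y_1)(Y_2P_2)=1_r$. By weak finiteness $P_1Y_1$ is invertible. Thus $Y_1$ is injective, and
$$u_{U^a}^{-1}(\ker f\ot H)=\ker X(f)=\ker Y_2\subseteq U_0^a\ot H.$$
If $x\in U$ is a nonzero component of an element of $\ker f$, this gives $x_0\ot S(x_1)\in U_0\ot H$. So $U_0$ contains the subcomodule generated by $x$, and $U_0=U$. Finally, $V_0=EU$ is a nonzero subcomodule of $V$, since for $e\in E$ and $y\in U$ we have
$$u_V^{-1}(ey\ot1)=X(e)\,u_U^{-1}(y\ot1)\in EU\ot H.$$
Hence $V_0=V$. As $\dim U^a=\dim V^b$, this contradicts \eqref{defect}.
\end{proof}

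\begin{proposition}\label{flat}
Let $B$ be a Hopf subalgebra of a weakly finite Hopf algebra $H$. Suppose that $B$ is closed, or satisfies the strong rank condition, or has cocommutative coradical. Then $H$ is left and right faithfully flat over $B$, and $B$ is closed.
\end{proposition}

\begin{proof}
In the third case we first assume that $B$ is pointed.

\emph{Step 1. If $U,V$ are simple comodules with $E_B(U,V)\neq0$, then $(U\ot B)^a\cong(V\ot B)^b$ in $\MBH$ for some $a,b\geq1$.}

Let $f\in E_B(U^a,V^b)$ be a bijection, as in Lemma \ref{blowup}. If $B$ is closed, then $f^{-1}\in E_B(V^b,U^a)$ by Lemma \ref{matrices}(iii), so $X(f)$ is an isomorphism.

Suppose that $B$ satisfies the strong rank condition. The morphism $X(f)\colon U^a\ot B\to V^b\ot B$ is injective, since it is invertible over $H$. Both modules are free of the same rank $n$. Assume that the cokernel $M$ is nonzero, and take a nonzero finite-dimensional subcomodule $W\subseteq M$. Its annihilator $\mathfrak a$ is a proper right ideal of $B$. For $w\in W$ and $y\in\mathfrak a$ we have
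$$wy_1\ot y_2=(1\ot S^{-1}(w_1))\,\rho(w_0y)=0,$$
so $\Delta(\mathfrak a)\subseteq\mathfrak a\ot B$. Then $\epsilon(y)1=y_1S(y_2)\in\mathfrak a$, whence $\epsilon(\mathfrak a)=0$ and $y=\epsilon(y_1)y_2=0$. Thus $\mathfrak a=0$, and $B$ embeds in $M^s$ for $s=\dim W$. Lifting this embedding to $B^{ns}$ and combining it with $X(f)^{\oplus s}$ gives an injection $B^{ns+1}\to B^{ns}$. This is impossible, so $M=0$.

If $B$ is pointed, the $B^{cop}$-comodule $E_B(U,V)$ contains an element $e\neq0$ with $X(e)=e\ot g$, where $g\in B$ is grouplike. The equation $(e\ot1)u_U=u_V(e\ot g)$ shows that the kernel and the image of $e$ are subcomodules. So $e$ is bijective and $X(e)$ is an isomorphism.

\emph{Step 2. For a simple comodule $V$, the Hopf module $V\ot B$ has finite length, and its composition factors are projective over $B$.}

Put $R=E_B(V,V)$. By Lemma \ref{matrices}(i), we may apply Lemma \ref{free} to $H^{cop}$ and the coaction $u_V^{-1}$. So $R$ is self-injective and $V^l\cong R^m$ for some $l,m\geq1$. The algebra $R$ acts on $V\ot B$ through $X$, by morphisms of Hopf modules. This gives a functor
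$$T(Y)=Y\ot_R(V\ot B)$$
from finite-dimensional right $R$-modules to $\MBH$.

As an $(R,B)$-bimodule, $(V\ot B)^l$ is isomorphic to $(R\ot B)^m$, with $r$ acting as multiplication by $X(r)$. The map $r\ot y\mapsto X(r)(1\ot y)$ is a right $B$-linear bijection of $R\ot B$, because $X$ is a coaction of the Hopf algebra $B^{cop}$. It intertwines multiplication by $r\ot1$ with multiplication by $X(r)$. Hence $T(Y)^l\cong Y^m\ot B$ as $B$-modules, naturally in $Y$. So $T$ is exact and faithful, and its values are projective over $B$. Since $T(R)=V\ot B$, it remains to show that $T(Y)$ is simple when $Y$ is.

As $R$ is self-injective, we may take $Y$ to be a minimal right ideal of $R$. Let $N$ be a nonzero subobject of $T(Y)\subseteq V\ot B$, and let $U\subseteq N$ be a simple subcomodule. The action of $B$ gives a nonzero morphism $U\ot B\to N$, so $E_B(U,V)\neq0$. By Step 1 there is a nonzero morphism $V\ot B\to N$. It is $X(r)$ for some nonzero $r\in R$, and its image is $T(rR)$. From $T(rR)\subseteq T(Y)$ we get $rR\subseteq Y$, because $T$ is exact and faithful. Thus $rR=Y$ and $N=T(Y)$.

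\emph{Step 3. Conclusion.}

A nonzero Hopf module contains a simple comodule $V$, hence a nonzero quotient of $V\ot B$. By Step 2 it has a nonzero subobject that is projective over $B$. By transfinite induction, every Hopf module is the union of a continuous well-ordered chain with $B$-projective factors, and so is projective over $B$. In particular $H\cong B\oplus H/B$ is a projective generator as a right $B$-module. The antipode gives the same on the left. So $H$ is faithfully flat over $B$, and $B$ is closed by Theorem \ref{takeuchi}.

Finally, let $B$ have cocommutative coradical, and let $\overline K$ be an algebraic closure of $K$. Then $B\ot\overline K$ is pointed. Moreover $H\ot\overline K$ is weakly finite, as the directed union of the $H\ot K'$ with $K'/K$ finite. So $B\ot\overline K$ is closed in $H\ot\overline K$. Since $\Psi$ commutes with field extension, $B$ is closed, and the first case applies.
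\end{proof}

\section{The Newman--Takeuchi correspondence}

Call a Hopf algebra \emph{admissible} if it is weakly finite or has cocommutative coradical. Hopf subalgebras of admissible Hopf algebras are admissible.

\begin{theorem}\label{correspondence}
Let $H$ be an admissible Hopf algebra. Then $B\mapsto HB^+$ and $I\mapsto\Psi(I)$ are mutually inverse bijections between the closed Hopf subalgebras of $H$ and the stable elements of $\Sub(H)$. For corresponding $B$ and $I$, the Hopf algebra $H$ is faithfully flat over $B$ and faithfully coflat over $H/I$, on both sides.

If $H$ is noetherian, its closed Hopf subalgebras are exactly its noetherian Hopf subalgebras. If $H$ is PI or has cocommutative coradical, all its Hopf subalgebras are closed.
\end{theorem}

\begin{proof}
When the coradical is cocommutative, everything follows from Lemma \ref{stable} and Theorems \ref{takeuchi} and \ref{masuoka}. Let $H$ be weakly finite. Proposition \ref{flat} and Theorem \ref{takeuchi} show that $H$ is faithfully flat over each closed $B$, and faithfully coflat over $H/HB^+$. Proposition \ref{flat} also gives the last two sentences, since chain conditions descend along faithfully flat extensions. By Lemma \ref{stable}, it remains to prove that a stable $I$ equals $I'=HB^+$, where $B=\Psi(I)$.

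Put $C=H/I$ and $Q=H/I'$. Since $I'\subseteq I$, every $Q$-comodule is a $C$-comodule. We compare the two structures in three steps.

\emph{$(a)$ A $C$-colinear map $g\colon M\to N$ between finite-dimensional $Q$-comodules is $Q$-colinear.}

By Theorem \ref{takeuchi}(ii), the $Q$-comodule $M$ is a quotient of an $H$-comodule $V$. By Theorem \ref{takeuchi}(i), $N$ embeds in an $H$-comodule $W$. We may take $V$ and $W$ finite-dimensional. Since $\Psi(I)=B=\Psi(I')$, Lemma \ref{matrices}(iii) shows that the $C$-colinear composite $V\to M\to N\to W$ is $Q$-colinear. Hence so is $g$.

\emph{$(b)$ A simple $Q$-comodule is simple as a $C$-comodule.}

For a finite-dimensional $H$-comodule $V$ and $\phi\in H^*$, put $t_\phi=(id\ot\phi)u_V$. The images of $C^*$ and $Q^*$ in $\End(V)$ are the subalgebras
$$\cA_V=\{t_\phi\mid\phi(I)=0\}\ \subseteq\ \cA'_V=\{t_\phi\mid\phi(I')=0\}.$$
We have $(id\ot\lambda)u_V=(u_V)_{12}(u_V)_{13}(u_V^{-1})_{12}$. Therefore, for all $\psi\in H^*$,
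$$(id\ot\psi)\big(u_V(t_\phi\ot1)u_V^{-1}\big)=t_{(\psi\ot\phi)\lambda}.$$
Since $I$ is stable, $(\psi\ot\phi)\lambda$ vanishes on $I$ whenever $\phi$ does. So
$$u_V(\cA_V\ot1)u_V^{-1}\subseteq\cA_V\ot H.$$

Now let $V$ be simple. By Lemma \ref{free}, a power of $V$ is free over $\cA_V$, so $\cA_V$ equals its double commutant in $\End(V)$. By $(a)$, the algebras $\cA_V$ and $\cA'_V$ have the same commutant. Hence $\cA_V=\cA'_V$, and $V$ has the same subcomodules over $C$ as over $Q$. Every simple $Q$-comodule is a quotient of a finite-dimensional $H$-comodule, and so is a composition factor over $Q$ of some simple $V$. This proves $(b)$.

\emph{$(c)$ A $C$-subcomodule $N$ of a finite-dimensional $Q$-comodule $M$ is a $Q$-subcomodule.}

We use induction on $\dim M$. If $N\neq0$, choose a simple $C$-subcomodule $N_0\subseteq N$. By $(b)$, a composition series of $M$ over $Q$ is also one over $C$. So $N_0$ is the image of a $C$-colinear map from a simple $Q$-comodule to $M$. By $(a)$, $N_0$ is a $Q$-subcomodule, and we may pass to $M/N_0$.

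To finish, let $D\subseteq H$ be a finite-dimensional subcoalgebra, viewed as an $H$-comodule. Under left multiplication by $\cA'_D$, the space $\End(D)$ is a direct sum of copies of the $Q$-comodule $D$. It contains $\cA_D$ as a $C$-subcomodule. By $(c)$ we have $\cA'_D\cA_D\subseteq\cA_D$, so $\cA'_D=\cA_D$. Since $t_\phi\in\End(D)$ determines $\phi|_D=\epsilon t_\phi$, the annihilators of $I$ and $I'$ have the same restrictions to $D$. That is, $I\cap D=I'\cap D$. As $H$ is the union of such subcoalgebras, $I=I'$.
\end{proof}

Stability is visibly inherited by intersections with Hopf subalgebras. The theorem turns this observation into a second isomorphism theorem that needs no normality.

\begin{corollary}\label{diamond}
Let $A$ and $B$ be Hopf subalgebras of an admissible Hopf algebra $H$, with $B$ closed (for instance, noetherian). Then $A\cap B$ is closed in $A$,
$$A\cap HB^+=A(A\cap B)^+,$$
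and multiplication $A\ot_{A\cap B}B\to AB$ is bijective.
\end{corollary}

\begin{proof}
The kernel $I=A\cap HB^+$ of $A\to H/HB^+$ belongs to $\Sub(A)$. It is stable, because
$$\lambda(I)\subseteq(A\ot A)\cap(H\ot HB^+)=A\ot I.$$
Computed in $A$, the subalgebra $\Psi(I)$ is $A\cap\Psi(HB^+)=A\cap B$. Theorem \ref{correspondence} for $A$ gives the first two assertions.

Multiplication $A\ot_{A\cap B}B\to H$ is a morphism in $\MBH$, where the source is a quotient of the Hopf module $A\ot B$. The equivalence of Theorem \ref{takeuchi}(ii) sends it to $A/A(A\cap B)^+\to H/HB^+$. We have just seen that this map is injective, so multiplication is injective too.
\end{proof}

\section{$\Noeth$ carries a noetherian form}

We recall the axioms of \cite{GJ}. A \emph{noetherian form} on a category assigns to each object a poset of ``subobjects'', and to each morphism $f$ a direct image map $f_*$ and an inverse image map $f^*$. One writes $\Ker f$ for the inverse image of the bottom element and $\Img f$ for the direct image of the top element. Subobjects of the form $\Ker f$ are \emph{normal}, and those of the form $\Img f$ are \emph{conormal}. The following conditions are required.
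\begin{enumerate}
\item[(N1)] Each $f_*$ is left adjoint to $f^*$, and these maps respect identities and composition.
\item[(N2)] The posets are bounded lattices, $f_*f^*J=J\wedge\Img f$, and $f^*f_*I=I\vee\Ker f$.
\item[(N3)] For each conormal $J$ there is a universal morphism $\iota_J$ with $\Img\,\iota_J\leq J$. For each normal $I$ there is a universal morphism $\pi_I$ with $I\leq\Ker\,\pi_I$.
\item[(N4)] Each morphism factors as $f=\iota_{\Img f}\cdot h\cdot\pi_{\Ker f}$ with $h$ an isomorphism.
\item[(N5)] The join of two normal subobjects is normal, and the meet of two conormal subobjects is conormal.
\end{enumerate}

We take $\Sub(H)$ as the poset attached to $H$. For a morphism $f\colon H\to L$ we put
$$f_*I=Lf(I),\qquad f^*J=f^{-1}(J).$$
Here $f^{-1}(J)$ is a coideal because it is the kernel of the coalgebra map $H\to L/J$. Thus $\Ker f$ is the vector space kernel of $f$, and $\Img f=Lf(H)^+$. We call this the \emph{coideal form}. It clearly satisfies (N1).

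\begin{lemma}\label{interval}
Let $H$ be left and right faithfully flat over a Hopf subalgebra $A$. For $I\in\Sub(A)$ and $J\in\Sub(H)$ we have
$$HI\cap A=I\qquad\text{and}\qquad H(J\cap A)=J\wedge HA^+.$$
\end{lemma}

\begin{proof}
The first equality holds because $A/I\to H\ot_A(A/I)$ is injective. For the second, $H(J\cap A)$ is an element of $\Sub(H)$ below both $J$ and $HA^+$. Let $J'$ be any such element, and put $Q=H/HA^+$. Since $J'$ is a coideal with zero image in $Q$, it is a left $Q$-subcomodule of $H$. It is also a left ideal, and its space of coinvariants is $J'\cap A$. By Theorem \ref{takeuchi}(iii), $J'=H(J'\cap A)\subseteq H(J\cap A)$.
\end{proof}

The next proposition shows that among admissible Hopf algebras there is only one obstruction to the axioms.

\begin{proposition}\label{criterion}
Let $\cc$ be a full subcategory of admissible Hopf algebras that is closed under isomorphisms, quotients and closed Hopf subalgebras. The following conditions are equivalent:
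\begin{enumerate}[(a)]
\item the coideal form on $\cc$ is noetherian;
\item the image of every morphism in $\cc$ is a closed Hopf subalgebra;
\item if $A\subseteq H$ is an inclusion in $\cc$ with $HA^+=H^+$, then $A=H$.
\end{enumerate}
In this case the normal subobjects are the Hopf ideals, and the conormal subobjects are the stable ones.
\end{proposition}

\begin{proof}
$(a)\Rightarrow(c)$. The kernel of the inclusion is the bottom element, and its image is the top element. The corresponding universal morphisms in (N3) are isomorphisms. By (N4), so is the inclusion.

$(c)\Rightarrow(b)$. Let $A\subseteq H$ be the image of a morphism. Both $A$ and its closure $\widehat A$ belong to $\cc$, and $H$ is faithfully flat over $\widehat A$. By Lemma \ref{interval},
$$\widehat AA^+=HA^+\cap\widehat A=H\widehat A^+\cap\widehat A=\widehat A^+.$$
Hence $A=\widehat A$.

$(b)\Rightarrow(a)$. Since $\cc$ is closed under quotients, the normal subobjects are the Hopf ideals. By $(b)$, the conormal subobjects of $H$ are the $HA^+$ with $A$ closed. By Theorem \ref{correspondence}, these are the stable ones, and $H$ is faithfully flat over each such $A$.

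For (N2), let $f\colon H\to L$ have image $A$. For $I\in\Sub(H)$ we have $f(I)\in\Sub(A)$, and Lemma \ref{interval} gives
\begin{align*}
f^*f_*I&=f^{-1}(Lf(I)\cap A)=f^{-1}(f(I))=I+\Ker f,\\
f_*f^*J&=L(J\cap A)=J\wedge\Img f.
\end{align*}

For (N3), let $\pi_I$ be the projection $H\to H/I$ when $I$ is a Hopf ideal. When $J=HA^+$ with $A$ closed, let $\iota_J$ be the inclusion of $A$. It is universal: if $g\colon G\to H$ satisfies $\Img\, g\subseteq J$, then $g(G)^+\subseteq J$, so $g(G)\subseteq\Psi(J)=A$. With these choices, (N4) is the factorization $H\to H/\Ker f\cong f(H)\to L$.

For (N5), a sum of Hopf ideals is a Hopf ideal. If $A$ and $B$ are closed in $H$, then Lemma \ref{interval} and Corollary \ref{diamond} give
$$HA^+\wedge HB^+=H(A\cap HB^+)=H(A\cap B)^+.$$
Since $A\cap B$ is closed in $A$, it belongs to $\cc$. So this meet is conormal.
\end{proof}

Let $\Tame$ be the full subcategory of those Hopf algebras that are noetherian, or are PI, or have cocommutative coradical. It contains $\Noeth$ and all commutative, cocommutative and pointed Hopf algebras.

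\begin{theorem}\label{main}
Over any field $K$, the coideal form is a noetherian form on $\Noeth$, and also on $\Tame$.
\end{theorem}

\begin{proof}
All objects of $\Tame$ are admissible. Each of the three defining properties passes to quotients; for the third, recall that the coradical of a quotient lies in the image of the coradical. The last two properties pass to all Hopf subalgebras, and the first passes to closed Hopf subalgebras by Theorem \ref{correspondence}.

It remains to check condition $(b)$ of Proposition \ref{criterion} for a morphism $f\colon H\to L$. If $L$ has cocommutative coradical, all its Hopf subalgebras are closed. Otherwise $L$ is weakly finite. Being a quotient of $H$, the image $f(H)$ satisfies the strong rank condition or has cocommutative coradical. It is therefore closed by Proposition \ref{flat}.
\end{proof}

Every consequence of the axioms is now available for these Hopf algebras. This includes the universal isomorphism theorem and the Butterfly Lemma \cite{GJ}, as well as the diagram lemmas of \cite{DGJ}. A pair of composable morphisms $f,g$ is \emph{exact} when $\Img f=\Ker\, g$. A short exact sequence is thus a Hopf subalgebra $A\subseteq H$ in the category, together with a surjection $H\to L$ with kernel $HA^+$. Since $A$ is closed, this is an exact sequence of Hopf algebras in the usual sense \cite{AD}. As an illustration we spell out the Snake Lemma, writing $\Coker f=L/\Img f$ for $f\colon H\to L$.

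\begin{corollary}
Let $(\alpha,\beta,\gamma)$ be a morphism between short exact sequences in $\Tame$. Suppose that the kernels of $\alpha,\beta,\gamma$ are stable and that their images are normal Hopf subalgebras. Then there is an exact sequence
$$\Psi(\Ker\,\alpha)\to\Psi(\Ker\,\beta)\to\Psi(\Ker\,\gamma)\to\Coker\,\alpha\to\Coker\,\beta\to\Coker\,\gamma.$$
\end{corollary}

\begin{proof}
By Proposition \ref{criterion}, the three kernels are conormal and the three images are normal in the coideal form. The statement is then the Snake Lemma for noetherian forms \cite{DGJ}.
\end{proof}

\begin{remark}
We do not treat arbitrary Hopf algebras: the examples of \cite{Sk25b} show that flatness, on which our proofs depend, fails in general. Nor do we settle whether every Hopf subalgebra of a noetherian Hopf algebra is noetherian \cite{And}. By Theorem \ref{correspondence}, this is equivalent to every such subalgebra being closed. Theorem \ref{main} does not depend on the answer.
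\end{remark}

\section{Comparison with semi-abelian categories}

If $H$ is cocommutative, then $\lambda(h)=1\ot h$ and every element of $\Sub(H)$ is stable. Theorem \ref{correspondence} is then Newman's theorem, and the coideal form is the form of Hopf subalgebras. For a surjection $f$, the identity $f_*f^*J=J$ says that $f$ stays surjective when pulled back along an inclusion. This is the key step in \cite{GSV}.

If $H$ is commutative, the stable elements of $\Sub(H)$ are the ideals of the closed normal subgroups of its spectrum, and Theorem \ref{correspondence} is Takeuchi's correspondence. For commutative and cocommutative Hopf algebras, every subobject is both normal and conormal. Every injection is then a kernel and every surjection is a cokernel, which is Takeuchi's theorem that this additive category is abelian.

One might hope to deduce the homological lemmas for $\Noeth$ from an exact embedding in some semi-abelian category. We conclude by showing that no such embedding exists, even for finite-dimensional Hopf algebras. For a finite group $G$, let $K^G$ be the Hopf algebra of functions on $G$.

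\begin{proposition}
Let $F$ be a functor from the category of finite-dimensional Hopf algebras to a semi-abelian category. If $F$ preserves short exact sequences, then $F(K^{\mathbb Z/2})=0$. In particular, $F$ does not reflect isomorphisms.
\end{proposition}

\begin{proof}
The short exact sequence $K\to K\to K$ gives $F(K)=0$. For a finite group $G=N\rtimes\Gamma$, the sequence $K^\Gamma\to K^G\to K^N$ is short exact, and restriction to $\Gamma$ is a retraction of its first map. By the Short Five Lemma \cite{BB}, the two restriction maps give an isomorphism
\begin{equation}\label{product}
F(K^G)\cong F(K^\Gamma)\times F(K^N).
\end{equation}
So the contravariant functor $M\mapsto F(K^M)$ on finite abelian groups takes direct sums to products. It is therefore an additive functor with values in abelian objects. In particular $Z=F(K^{\mathbb Z/2})$ is killed by $2$.

The dihedral group $D$ of order $8$ is $(\mathbb Z/2)^2\rtimes\mathbb Z/2$, so $F(K^D)\cong Z^3$ by \eqref{product}. It also has a normal subgroup $\mathbb Z/4$, so $F(K^{\mathbb Z/4})$ is a regular quotient of $Z^3$. Morphisms between abelian objects of a semi-abelian category are additive, and hence $F(K^{\mathbb Z/4})$ is killed by $2$. On the other hand, multiplication by $2$ on $\mathbb Z/4$ is a surjection onto $\mathbb Z/2$ followed by an injection. So multiplication by $2$ on $F(K^{\mathbb Z/4})$ is a regular epimorphism onto $Z$ followed by a monomorphism. Thus $Z=0$, and $F$ inverts the unit $K\to K^{\mathbb Z/2}$.
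\end{proof}

\end{document}
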